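\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\grad}{\nabla^{\hhh,S}}
\newcommand{\ds}{\,d\sigma_\hhh}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\divv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Bernstein-type theorem in the second Heisenberg group]{A short proof of a Bernstein-type theorem\\ in the second Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Bernstein-type theorem of Giovannardi, Pinamonti and Verzellesi for complete, stable, non-characteristic hypersurfaces in the second Heisenberg group. The sub-Riemannian Simons formula and Kato inequalities are replaced by a first-order Riccati equation. The argument uses only one of the three structural assumptions of the original statement, and a weaker area growth condition.
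\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the rigidity theorem for stable minimal hypersurfaces in the Heisenberg group $\hh^2$ proved by Giovannardi, Pinamonti and Verzellesi in \cite{GPV}. The original proof combines a Simons formula, its contracted version, a family of improved Kato inequalities and the classification of horizontally totally geodesic hypersurfaces obtained in \cite{PV}. We show that none of these tools is needed. It is enough to commute two derivatives of the horizontal normal and to insert one test function in the stability inequality. We begin by placing the theorem in its context.

\subsection*{The sub-Riemannian Bernstein problem}
The problem asks whether a smooth, complete, connected, two-sided, stable hypersurface of $\hh^n$ without characteristic points must be a \emph{vertical hyperplane}, that is, an affine hyperplane parallel to the center. In $\hh^1$ the answer is affirmative (cf. \cite{DGNP,HRR,GR}). Counterexamples for $n\geq5$ were found by Barone Adesi, Serra Cassano and Vittone (cf. \cite{BSV}), and Giovannardi and Verzellesi have recently constructed counterexamples for every $n\geq 2$ (cf. \cite{GV}). Rigidity in $\hh^2$ therefore requires some additional hypothesis.

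\subsection*{Structural assumptions}
Let $S\subseteq\hh^2$ be a non-characteristic hypersurface. We denote by $\nu$ its horizontal unit normal, by $Z=J\nu$ its characteristic direction, by $\alpha$ its fundamental function, by $\tilde h$ its symmetric horizontal second fundamental form and by $\sigma_\hhh$ its horizontal area measure (cf. Section \ref{sec:prelim}). We also set $\ell=\tilde h(Z,Z)$. The three conditions considered in \cite{GPV} are
\begin{gather}
\nabla_Z\nu=\ell Z,\tag{P1}\label{P1}\\
\grad\alpha=(Z\alpha)Z,\tag{P2}\label{P2}\\
Z\alpha+\alpha^2\geq0.\tag{P3}\label{P3}
\end{gather}
The main theorem of that paper (cf. \cite[Theorems 1.5 and 7.3]{GPV}) gives an affirmative answer to the Bernstein problem for embedded hypersurfaces of $\hh^2$ which satisfy \eqref{P1}, \eqref{P2}, \eqref{P3} and
\begin{equation}\label{oldgrowth}
\sigma_\hhh(S\cap B_r(p))=O(r^5)\qquad\text{as }r\to\infty
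\end{equation}
for some $p\in S$. To our knowledge, no other proof of this result has appeared.

\subsection*{Structure equations}
Condition \eqref{P1} says that $Z$ is an eigenvector of $\tilde h$ with eigenvalue $\ell$. Let $\kappa_1,\kappa_2$ be the other two eigenvalues, and set $b=\frac14(\kappa_1-\kappa_2)^2$. Our starting point is that, on a minimal hypersurface, \eqref{P1} determines the whole horizontal gradient of $\ell$.

\begin{theorem}[Structure equations]\label{thm:structure}
Let $S\subseteq\hh^2$ be a smooth, embedded, two-sided, non-characteristic minimal hypersurface which satisfies \eqref{P1}. Then
\begin{equation}\label{structure}
\grad\ell=-4\alpha\ell Z\qquad\text{and}\qquad Z\alpha=\frac34\ell^2-\alpha^2-b.
\end{equation}
\end{theorem}

For umbilic hypersurfaces, where $b\equiv0$, these equations are due to Cheng, Chiu, Hwang and Yang (cf. \cite[Proposition 4.2 and Section 6]{CCHY}), and this is the closest precedent for our approach. We observe that, without umbilicity, the only change is the term $-b$, whose sign is favorable. Our derivation parallels the classical use of the Codazzi equation for Hopf hypersurfaces of complex space forms (cf. \cite{NR}). Differential equations along characteristic curves are also a standard tool in $\hh^1$ (cf. \cite{CHMY,HRR,GR}).

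\subsection*{An integral curvature estimate}
Following Schoen, Simon and Yau (cf. \cite{SSY}), as is done in \cite{GPV}, we test stability with a power of the curvature times a cut-off function. The difference is that we use $\ell^2$ instead of a power of $|\tilde h|$. This function is smooth and its gradient is given by \eqref{structure}, so that no Laplacian has to be computed and no regularization is required.

\begin{theorem}[Integral curvature estimate]\label{thm:estimate}
Let $S$ be as in Theorem \ref{thm:structure}, and assume that $S$ is stable. Then
\begin{equation}\label{estimate}
\int_S\ell^6\varphi^6\ds\leq48^3\int_S|\grad\varphi|^6\ds
\end{equation}
for any $\varphi\in C^\infty_c(S)$.
\end{theorem}

\subsection*{The rigidity theorem}
Since the exponent in \eqref{estimate} exceeds the one in \eqref{oldgrowth}, $\ell$ has to vanish. The second equation in \eqref{structure} then forces $\alpha$ and $b$ to vanish too, and we obtain our main result.

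\begin{theorem}\label{thm:main}
Let $S\subseteq\hh^2$ be a smooth, complete, connected, embedded, two-sided, non-characteristic, stable hypersurface which satisfies \eqref{P1}. Assume that, for some $p\in S$,
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\sigma_\hhh(S\cap B_r(p))}{r^6}=0.
\end{equation}
Then $S$ is a vertical hyperplane.
\end{theorem}

As \eqref{oldgrowth} implies \eqref{growth}, Theorem \ref{thm:main} contains \cite[Theorems 1.5 and 7.3]{GPV}, as well as the refinement in the appendix of that paper. It also shows that \eqref{P2} and \eqref{P3} are superfluous. On the other hand, \eqref{P1} cannot be removed, because the examples in \cite[Theorem 1.1]{GV} satisfy all the other hypotheses. The Simons formula and the Kato inequalities of \cite{GPV} hold in every dimension and have an interest of their own, and we do not reprove them. From \cite{GPV} we take only definitions.

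\subsection*{Plan of the paper}
Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:structure}, we prove Theorem \ref{thm:structure} and an integration-by-parts formula. Theorem \ref{thm:estimate} is proved in Section \ref{sec:stability}, and Theorem \ref{thm:main} in Section \ref{sec:bernstein}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group}
The group $\hh^2$ is $\rr^2\times\rr^2\times\rr$ with the product
\[
(x,y,t)\cdot(x',y',t')=\big(x+x',\,y+y',\,t+t'+\langle x',y\rangle-\langle x,y'\rangle\big).
\]
We use the Riemannian metric $\langle\cdot,\cdot\rangle$ for which the left-invariant vector fields
\[
X_j=\partial_{x_j}+y_j\partial_t,\qquad Y_j=\partial_{y_j}-x_j\partial_t\qquad(j=1,2),\qquad T=\partial_t
\]
are orthonormal. The \emph{horizontal distribution} is $\hhh=T^\perp$, and $J$ is defined by $JX_j=Y_j$, $JY_j=-X_j$ and $JT=0$. The \emph{pseudohermitian connection} $\nabla$ differentiates the coefficients of a vector field in this frame. Hence it is metric, it preserves $\hhh$ and it commutes with $J$. Since $[X_j,Y_j]=-2T$ and the other brackets of the frame vanish, we have
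\begin{gather}
[U,V]=\nabla_UV-\nabla_VU-2\langle JU,V\rangle T,\label{torsion}\\
\nabla_U\nabla_VW-\nabla_V\nabla_UW=\nabla_{[U,V]}W.\label{flat}
\end{gather}
These identities also hold when $U,V$ are tangent to a hypersurface and $W$ is defined only along it. Finally, the dilations are $\delta_r(x,y,t)=(rx,ry,r^2t)$, and the open Carnot--Carath\'eodory balls satisfy $B_r(p)=p\cdot\delta_r(B_1(0))$.

\subsection{Non-characteristic hypersurfaces}
Throughout, $S\subseteq\hh^2$ is a smooth, embedded, two-sided hypersurface without boundary which is \emph{non-characteristic}, meaning that $T_pS\neq\hhh_p$ for any $p\in S$. Its Riemannian unit normal can then be written uniquely as
\[
N=\frac{\nu+\alpha T}{\sqrt{1+\alpha^2}},
\]
where the \emph{horizontal unit normal} $\nu$ is a unit section of $\hhh$ and $\alpha\in C^\infty(S)$ is the \emph{fundamental function}. The measure $\sigma_\hhh$ is the Riemannian area measure of $S$ multiplied by $(1+\alpha^2)^{-1/2}$.

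Set $Z=J\nu$ and $\s=T-\alpha\nu$. Let $\hhh TS=\hhh\cap TS$, and let $\hhh'TS$ be the orthogonal complement of $\nu$ and $Z$ in $\hhh$. The latter is a $J$-invariant plane bundle, and $E_1,E_2=JE_1$ will denote a local orthonormal frame of it. In this way $Z,E_1,E_2$ is an orthonormal frame of $\hhh TS$, and $Z,E_1,E_2,\s$ is an orthogonal frame of $TS$. For $f\in C^1(S)$, we let
\[
\grad f=(Zf)Z+(E_1f)E_1+(E_2f)E_2.
\]
As in \cite[Section 7]{GPV}, a \emph{complete} hypersurface is complete for the ambient distance, and hence closed in $\hh^2$ (cf. also Remark \ref{rem:complete}).

\subsection{Second fundamental forms and stability}
The \emph{horizontal shape operator} is the endomorphism $AU=\nabla_U\nu$ of $\hhh TS$. We set $h(U,V)=\langle AU,V\rangle$, we denote by $\tilde h$ the symmetric part of $h$, and we let $\ell=h(Z,Z)$. If $U,V\in\Gamma(\hhh TS)$, then $[U,V]$ is orthogonal to $\nu+\alpha T$. By \eqref{torsion}, this means that $h(V,U)-h(U,V)=2\alpha\langle JU,V\rangle$, that is,
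\begin{equation}\label{skew}
h(U,V)=\tilde h(U,V)-\alpha\langle JU,V\rangle.
\end{equation}
We say that $S$ is \emph{minimal} if $\trace A=0$. Following \cite{GPV}, we say that $S$ is \emph{stable} if it is minimal and
\begin{equation}\label{stability}
\int_Sq\,\xi^2\ds\leq\int_S|\grad\xi|^2\ds,\qquad\text{where}\quad q=|\tilde h|^2+4Z\alpha+6\alpha^2,
\end{equation}
for any $\xi\in C^\infty_c(S)$.

\section{The structure equations}\label{sec:structure}

In this section, $S$ is minimal and satisfies \eqref{P1}. By \eqref{skew} and \eqref{P1}, we have $h(U,Z)=h(Z,U)=0$ for any $U\in\Gamma(\hhh'TS)$. Hence $A$ preserves $\hhh'TS$. Its restriction has trace $-\ell$ by minimality, and skew-symmetric part $-\alpha J$ by \eqref{skew}. Therefore
\begin{equation}\label{splitting}
A=-\frac\ell2I-\alpha J+A_0\qquad\text{on }\hhh'TS,
\end{equation}
where $A_0$ is symmetric and trace-free, with eigenvalues $\pm\frac12(\kappa_1-\kappa_2)$. Since $\hhh'TS$ has rank two,
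\begin{equation}\label{algebra}
A_0J=-JA_0,\qquad A_0^2=bI,\qquad|\tilde h|^2=\frac32\ell^2+2b.
\end{equation}
Moreover, $\nabla_Z\nu=\ell Z$ and $\nabla_ZZ=-\ell\nu$, so that $\nabla_Z$ preserves $\Gamma(\hhh'TS)$. As $\nabla_UZ=JAU$, we deduce from \eqref{torsion} that
\begin{equation}\label{bracket}
[U,Z]=JAU-\nabla_ZU\in\Gamma(\hhh'TS)\qquad\text{for any }U\in\Gamma(\hhh'TS).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix $U\in\Gamma(\hhh'TS)$, and apply \eqref{flat} with $V=Z$ and $W=\nu$. By \eqref{P1} and \eqref{bracket},
\[
(U\ell)Z+\ell JAU-\nabla_Z(AU)=AJAU-A\nabla_ZU.
\]
All the terms except the first belong to $\hhh'TS$. Hence $U\ell=0$, and $A$ solves the Riccati equation
\begin{equation}\label{riccati}
\nabla_ZA=\ell JA-AJA\qquad\text{on }\hhh'TS.
\end{equation}
By \eqref{splitting} and \eqref{algebra},
\[
JA=\alpha I-\frac\ell2J+JA_0\qquad\text{and}\qquad AJA=-\alpha\ell I+\Big(\frac{\ell^2}{4}-\alpha^2-b\Big)J+2\alpha A_0,
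\]
so that \eqref{riccati} reads
\[
-\frac{Z\ell}{2}I-(Z\alpha)J+\nabla_ZA_0=2\alpha\ell I-\Big(\frac34\ell^2-\alpha^2-b\Big)J+\ell JA_0-2\alpha A_0.
\]
The endomorphisms $\nabla_ZA_0$, $JA_0$ and $A_0$ are symmetric and trace-free. Comparing the coefficients of $I$ and $J$, we obtain $Z\ell=-4\alpha\ell$ and $Z\alpha=\frac34\ell^2-\alpha^2-b$. Together with $U\ell=0$, this proves \eqref{structure}.
\end{proof}

We also need to integrate by parts along $Z$. The next formula is a particular case of those in \cite{DGN}, and in our setting it has a quick proof.

\begin{proposition}
For any $f\in C^\infty_c(S)$,
\begin{equation}\label{ibp}
\int_S(Zf+4\alpha f)\ds=0.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that the divergence of $Z$ with respect to $\sigma_\hhh$ is $4\alpha$. Since $|\s|=\sqrt{1+\alpha^2}$, the frame $Z,E_1,E_2,\s$ has unit volume for $\sigma_\hhh$. Its dual coframe is given by the scalar products with $Z,E_1,E_2,T$. Therefore, by \eqref{bracket} and \eqref{torsion},
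\[
\divv_{\sigma_\hhh}Z=\sum_{i=1}^2\langle[E_i,Z],E_i\rangle+\langle[\s,Z],T\rangle=\sum_{i=1}^2\langle JAE_i,E_i\rangle-2\langle J\s,Z\rangle=2\alpha+2\alpha,
\]
where we used \eqref{splitting} and $J\s=-\alpha Z$.
\end{proof}

\section{The integral curvature estimate}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Fix $\psi\in C^\infty_c(S)$. By \eqref{structure} and \eqref{algebra},
\[
q=\frac92\ell^2+2\alpha^2-2b\qquad\text{and}\qquad\grad(\ell^2\psi)=\ell^2\big(\grad\psi-8\alpha\psi Z\big).
\]
Hence \eqref{stability}, with $\xi=\ell^2\psi$, becomes
\begin{equation}\label{first}
\int_S\ell^4\psi^2\Big(\frac92\ell^2-62\alpha^2-2b\Big)\ds\leq\int_S\ell^4\Big(|\grad\psi|^2-16\alpha\psi\,Z\psi\Big)\ds.
\end{equation}
On the other hand, choosing $f=\alpha\ell^4\psi^2$ in \eqref{ibp} and using \eqref{structure} again, we get
\begin{equation}\label{second}
\int_S\ell^4\psi^2\Big(\frac34\ell^2-13\alpha^2-b\Big)\ds=-2\int_S\ell^4\alpha\psi\,Z\psi\ds.
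\end{equation}
Subtracting five times \eqref{second} from \eqref{first} gives
\begin{equation}\label{third}
\int_S\ell^4\psi^2\Big(\frac34\ell^2+3\alpha^2+3b\Big)\ds\leq\int_S\ell^4\Big(|\grad\psi|^2-6\alpha\psi\,Z\psi\Big)\ds.
\end{equation}
Since $b\geq0$ and $6|\alpha\psi\,Z\psi|\leq3\alpha^2\psi^2+3|\grad\psi|^2$, it follows that
\[
\int_S\ell^6\psi^2\ds\leq\frac{16}{3}\int_S\ell^4|\grad\psi|^2\ds.
\]
Finally, we take $\psi=\varphi^3$. By H\"older's inequality,
\[
\int_S\ell^6\varphi^6\ds\leq48\int_S\ell^4\varphi^4|\grad\varphi|^2\ds\leq48\Big(\int_S\ell^6\varphi^6\ds\Big)^{\frac23}\Big(\int_S|\grad\varphi|^6\ds\Big)^{\frac13},
\]
and \eqref{estimate} follows.
\end{proof}

\section{The Bernstein problem}\label{sec:bernstein}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: $\ell\equiv0$.} Fix $\eta\in C^\infty_c(B_1(0))$ with $\eta(0)=1$, and set $\varphi_r(w)=\eta(\delta_{1/r}(p^{-1}\cdot w))$. The function $\varphi_r$ is compactly supported in $B_r(p)$, and $\varphi_r\to1$ pointwise as $r\to\infty$. The fields $X_j,Y_j$ are left-invariant and homogeneous of degree one, so that $|\grad\varphi_r|\leq C/r$ with $C$ independent of $r$. Since $S$ is closed, $\varphi_r|_S\in C^\infty_c(S)$. By Fatou's lemma, \eqref{estimate} and \eqref{growth},
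\[
\int_S\ell^6\ds\leq\liminf_{r\to\infty}\int_S\ell^6\varphi_r^6\ds\leq48^3C^6\liminf_{r\to\infty}\frac{\sigma_\hhh(S\cap B_r(p))}{r^6}=0.
\]

\textbf{Step 2: $\alpha\equiv0$ and $A\equiv0$.} By Step 1 and \eqref{structure},
\begin{equation}\label{blowup}
Z\alpha=-\alpha^2-b\leq-\alpha^2.
\end{equation}
As $S$ is complete and $|Z|=1$, every integral curve $\gamma$ of $Z$ is defined on $\rr$. The function $a=\alpha\circ\gamma$ satisfies $a'\leq-a^2$. Suppose that $a(0)>0$. Then $a>0$ and $(1/a)'\geq1$ on $(-\infty,0]$, whence
\[
0<\frac1{a(s)}\leq\frac1{a(0)}+s\qquad\text{for any }s\leq0,
\]
which is absurd. The same argument, applied to $s\mapsto-a(-s)$, excludes $a(0)<0$. Thus $\alpha\equiv0$, and \eqref{blowup} gives $b\equiv0$. By \eqref{P1}, \eqref{splitting} and \eqref{algebra}, $A\equiv0$.

\textbf{Step 3: conclusion.} By Step 2, $\nabla_U\nu=0$ for $U=Z,E_1,E_2$, and by \eqref{flat} the same holds for $U=[E_1,E_2]$. These four fields span $TS$, because $\langle[E_1,E_2],T\rangle=-2$ by \eqref{torsion}. Since $S$ is connected and $\alpha\equiv0$, we infer that
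\[
N=\nu=\sum_{j=1}^2(u_jX_j+v_jY_j)
\]
for some constants $u,v\in\rr^2$. The right-hand side is the Riemannian gradient of $\langle u,x\rangle+\langle v,y\rangle$, so this function is constant on $S$. Hence $S$ is an open subset of a vertical hyperplane. Being also closed, $S$ is the whole hyperplane.
\end{proof}

\begin{remark}\label{rem:complete}
The proof also applies if completeness is understood with respect to the induced Riemannian metric of $S$. In that case there are functions $\chi_r\in C^\infty_c(S)$ with $0\leq\chi_r\leq1$ and $|\grad\chi_r|\leq1/r$ which converge pointwise to $1$, and in Step 1 we replace $\varphi_r$ with $\chi_r\varphi_r$. Step 2 is unchanged. In Step 3, an open subset of a hyperplane which is complete for the induced metric is again the whole hyperplane.
\end{remark}

\end{document}
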